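# Bosonization of the superalgebra $U_q(\widehat{sl}(M|N))$ over $\mathbf Z[q,q^{-1}]$ for an arbitrary level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bosonize the divided power form of the quantum affine superalgebra $U_q(\widehat{sl}(M|N))$ for an arbitrary level. The Wakimoto realization is shown to have a free lattice that is stable under all divided powers of the Drinfeld generators. This gives Wakimoto modules with the character of the Verma module over every commutative ring, for every invertible $q$, every level and every highest weight. Roots of unity and positive characteristic are included. At a root of unity we find non-critical levels at which infinitely many Heisenberg modes become central.

## 1 Introduction

Free bosons turn the currents of a quantum affine algebra into explicit operators. At level one this goes back to Frenkel and Jing [FJ]. For an arbitrary level, bosonizations were found for $U_q(\widehat{sl}_2)$ [S], $U_q(\widehat{sl}_N)$ [AOS1] and $U_q(\widehat{sl}(N|1))$ [AOS2, K1, K2], and then by Kojima for $U_q(\widehat{sl}(M|N))$ [K3]. The Wakimoto module is cut out of the Fock space by the $\xi$-$\eta$ system [FMS, ZG, K3]. These works take $q$ to be a generic complex number.

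At a root of unity, or in positive characteristic, one works with Lusztig's form, which contains the divided powers $X^r/[r]!$. A bosonization passes to this form if the Fock space has a lattice stable under the divided powers. Chari and Jing [CJ] found such a lattice at level one. Wakimoto modules of affine Lie algebras in positive characteristic appear in [Mat, AW, DL], and Kong [Ko] gave a current presentation of Lusztig's algebra at a root of unity. To our knowledge, no stable lattice was known in a $q$-Wakimoto module of arbitrary level, even for $U_q(\widehat{sl}_2)$.

We construct this lattice for $U_q(\widehat{sl}(M|N))$ (Theorem 3.6). The level and the highest weight remain free parameters, and nothing is inverted except $q$.

The currents follow the pattern of [AOS1, K3]. We rewrite them in a tensor notation and prove the relations again, because the integrality argument needs exact contractions and normalizations. The lattice of symmetric functions is taken from [CJ]. The main tool is the shuffle algebra of Feigin and Odesskii [FO], whose integral forms were studied by Tsymbaliuk [T1].

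Section 2 explains why the level one argument does not apply. Section 3 gives the bosonization and states the main theorem, which is proved in Section 4. Section 5 treats specializations.

## 2 Divided Powers: Level $k=1$ vs. Arbitrary Level

This section describes the difficulty. Let $q$ be an indeterminate, and put
$$\mathcal A=\mathbf Z[q,q^{-1}],\qquad \tau=q-q^{-1},\qquad [m]=(q^m-q^{-m})/\tau .$$
A bar denotes the substitution $q\mapsto q^{-1}$.

At level one a current is a single vertex operator. A product of $r$ currents contains the factor $\prod_{a<b}(z_a-z_b)(z_a-q^{-2}z_b)$, and symmetrizing this factor produces $[r]!$. This is the proof in [CJ].

At an arbitrary level a current is a sum of vertex operators with coefficients $\pm1/\tau$. The effect is already visible for $U_q(sl_2)$, where $f\,x^m=[\lambda-m]x^{m+1}$. The operator $f^r/[r]!$ has $q$-binomial matrix elements. The divided powers of its two summands $\pm\tau^{-1}q^{\pm(\lambda-m)}$ have the denominator $\tau^r[r]!$. So integrality must come from cancellation between summands. In the affine case these summands do not $q$-commute, and two summands that have to cancel may be separated by others. Lemma 4.2 handles both problems.

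## 3 Bosonization of Quantum Superalgebra $U_q(\widehat{sl}(M|N))$

This section introduces the algebra, its currents and the Wakimoto lattice.

### 3.1 Quantum Superalgebra and its Integral Form

Let $M,N\ge0$, $n=M+N\ge2$ and $h^\vee=M-N$. Fix signs $\nu_1,\dots,\nu_n$, of which $M$ are positive. For $1\le i,j<n$ set
$$A_{ij}=(\nu_i+\nu_{i+1})\delta_{ij}-\nu_i\delta_{i,j+1}-\nu_{i+1}\delta_{i+1,j}.$$
The node $i$ is odd, $|i|=1$, if $\nu_i\ne\nu_{i+1}$, and even otherwise. We write $[X,Y]_s=XY-(-1)^{|X||Y|}sYX$ and $[X,Y]=[X,Y]_1$. Throughout, $x=w/z$, $\delta(x)=\sum_m x^m$ and $g_{ij}(x)=(q^{A_{ij}}-x)/(1-q^{A_{ij}}x)$.

**Definition 3.1** [Y]. The $\mathbf Q(q)$-superalgebra $U_q(\widehat{sl}(M|N))$ is generated by a central element $C^{\pm1}$ and the coefficients of
$$X_i^\pm(z)=\sum_{m}X^\pm_{i,m}z^{-m},\qquad \psi_i^\pm(z)=K_i^{\pm1}\exp\Big(\pm\tau\sum_{m>0}h_{i,\pm m}z^{\mp m}\Big).$$
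The current $X_i^\pm$ has parity $|i|$. The $\psi^+$'s commute with each other, and so do the $\psi^-$'s. The other relations are
$$\begin{aligned}
&\psi_i^+(z)\psi_j^-(w)=\frac{g_{ij}(x)}{g_{ij}(C^2x)}\psi_j^-(w)\psi_i^+(z),\qquad \psi_i^+(z)X_j^\pm(w)=g_{ij}(x)^{\pm1}X_j^\pm(w)\psi_i^+(z),\\
&X_i^+(z)\psi_j^-(w)=g_{ij}(x)\psi_j^-(w)X_i^+(z),\qquad X_i^-(z)\psi_j^-(w)=g_{ij}(C^2x)^{-1}\psi_j^-(w)X_i^-(z),
\end{aligned}\tag{3.1}$$
$$\begin{aligned}
&(z-q^{\pm A_{ij}}w)X_i^\pm(z)X_j^\pm(w)=(-1)^{|i||j|}(q^{\pm A_{ij}}z-w)X_j^\pm(w)X_i^\pm(z)&&(A_{ij}\neq0),\\
&[X_i^\pm(z),X_j^\pm(w)]=0&&(A_{ij}=0),
\end{aligned}\tag{3.2}$$
$$[X_i^+(z),X_j^-(w)]=\frac{\delta_{ij}}{\tau}\big(\delta(x)\psi_i^+(z)-\delta(x/C^2)\psi_i^-(z)\big),\tag{3.3}$$
$$\begin{aligned}
&\mathrm{Sym}_{z_1,z_2}[X_i^\pm(z_1),[X_i^\pm(z_2),X_j^\pm(w)]_{q^{-1}}]_q=0&&(i\text{ even},\ |i-j|=1),\\
&\mathrm{Sym}_{z_1,z_2}[X_i^\pm(z_1),[X_{i+1}^\pm(w'),[X_i^\pm(z_2),X_{i-1}^\pm(w)]_{q^{-1}}]_q]=0&&(i\text{ odd},\ 1<i<n-1).
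\end{aligned}\tag{3.4}$$

This is the Drinfeld realization used in [K3], with the arguments rescaled by powers of $C^{1/2}$. For general signs see also [T2].

**Definition 3.2.** Put $\left[{K\atop r}\right]=\prod_{s=1}^r\frac{Kq^{1-s}-K^{-1}q^{s-1}}{q^s-q^{-s}}$. Let $\mathcal O\subset\mathbf Q(q)[C^{\pm1},K_i^{\pm1}]$ be the $\mathcal A$-algebra generated by $K^{\pm1}$ and all $\left[{K\atop r}\right]$, for $K=C,K_1,\dots,K_{n-1}$. The *divided power form* $U_{\mathcal A}$ is the $\mathcal A$-algebra generated by these elements, by all $(X_{i,m}^\pm)^r/[r]!$, and by the coefficients of $\exp\big(\sum_{m>0}h_{i,\pm m}z^m/[m]\big)$.

For $N=0$ this is Lusztig's form without the degree operator [CP, BCP]; see [CJ, §2]. For odd $i$ only $r\le1$ matters, since $(X^\pm_{i,m})^2=0$. We allow any order of the signs. Divided powers are taken at the simple nodes, which for the order used in [K3] account for all even simple roots of $sl(M|N)$.

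### 3.2 Bosonization

For the moment fix integers $k,\lambda_1,\dots,\lambda_{n-1}$. Put $\kappa=q^{2k}$ and $\Upsilon=(q^{-2h^\vee}-\kappa)/\tau\in\mathcal A$.

**Bosons.** A *site* is a pair $(a,b)$ with $1\le a<b\le n$. It is even if $\nu_a=\nu_b$ and odd otherwise. Let $\mathfrak h$ be the free $\mathcal A$-module with basis $\mathbf a_i$ $(1\le i<n)$, $\mathbf b_{ab}$ (all sites) and $\mathbf c_{ab}$ (even sites). The nonzero values of its bilinear form are
$$\langle\mathbf a_i,\mathbf a_j\rangle=[A_{ij}]\Upsilon,\qquad\langle\mathbf b_{ab},\mathbf b_{ab}\rangle=\nu_a\nu_b,\qquad\langle\mathbf c_{ab},\mathbf c_{ab}\rangle=-1 .$$
For each basis vector $\mathbf s$ take a copy of the ring of symmetric functions over $\mathbf Z$. For $m>0$ let $p^{\mathbf s}_{-m}$ be multiplication by the $m$-th power sum. Let $p_m^{\mathbf s}$ be the derivation with $[p_m^{\mathbf s},p_{-m'}^{\mathbf s'}]=m\,\delta_{mm'}\langle\mathbf s,\mathbf s'\rangle(q^m)$.

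The vectors $\mathbf b,\mathbf c$ are called ghosts, and for them we put $\epsilon_{\mathbf s}=-\langle\mathbf s,\mathbf s\rangle$. Each ghost has a charge $\mathsf n_{\mathbf s}\in\mathbf Z$, raised by an operator $e^{\mathbf s}$. The $e^{\mathbf b}$ at distinct odd sites anticommute, and all other pairs commute. The zero modes are
$$p_0^{\mathbf b}=\epsilon_{\mathbf b}\mathsf n_{\mathbf b}-\tfrac12,\qquad p_0^{\mathbf c}=\mathsf n_{\mathbf c}+\tfrac12,\qquad p_0^{\mathbf a_i}=-\lambda_i-\tfrac12A_{ii}.$$
Let $F_{\mathbf Z}$ be the sum of the charge sectors with $\mathsf n_{\mathbf b}=\mathsf n_{\mathbf c}$ at every even site.

**Vertex operators.** Let $u,d\in\mathfrak h$ with $u-d\in\tau\mathfrak h$, and suppose that $l=u|_{q=1}$ has only ghost components. A dot denotes $\frac{d}{dq}$ at $q=1$. Define
$$\begin{aligned}V[u,d](z)={}&\exp\Big(\sum_{m>0,\,\mathbf s}\frac{u_{\mathbf s}(q^m)}{m}p_{-m}^{\mathbf s}z^m\Big)\exp\Big(\sum_{m>0,\,\mathbf s}\frac{d_{\mathbf s}(q^m)}{m}p_m^{\mathbf s}z^{-m}\Big)\\&\times\prod_{\mathbf s}e^{l_{\mathbf s}\mathbf s}\,\big(z^{l_{\mathbf s}}q^{\dot u_{\mathbf s}}\big)^{\epsilon_{\mathbf s}l_{\mathbf s}/2}\big(z^{l_{\mathbf s}}q^{(\dot u_{\mathbf s}-\dot d_{\mathbf s})/2}\big)^{p_0^{\mathbf s}},\end{aligned}\tag{3.5}$$
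with the positive charges written on the left. Only integer powers of $z$ occur, and $V[u,d](q^jz)=V[q^ju,q^{-j}d](z)$.

Put $\{x\}=x^{-1/2}-x^{1/2}$. For $P=\sum P_jq^j\in\mathcal A$ put $\Omega(P)=\prod_j\{q^jx\}^{-P_j}$. In particular $\Omega(\tau[A_{ij}])=g_{ij}(x)$. Commuting the factors of (3.5) gives
$$V[u_1,d_1](z)\,V[u_2,d_2](w)=\pm\,\Omega(\langle d_1,u_2\rangle)\,V[u_1+xu_2,\;d_1+x^{-1}d_2](z).\tag{3.6}$$
The last operator is the normal ordered product, in which $x$ is treated like a power of $q$. The sign comes only from reordering the $e^{\mathbf b}$.

At an even site put
$$\eta=V[\mathbf c,\mathbf c],\qquad\xi=V[-\mathbf c,-\mathbf c],\qquad\chi(z)=\big(\xi(q^{-1}z)-\xi(qz)\big)/\tau .$$
At an odd site put $\eta=\chi=1$. On the diagonal put $\eta_{aa}=1$ and $\chi_{aa}=\nu_a/\tau$.

**Currents.** Set $q_a=q^{\nu_a}$, $y_0=1$ and $y_a=q_1\cdots q_a$. Take an auxiliary space with basis $\mathbf e_1,\dots,\mathbf e_n$ and form $\langle\mathbf e_a,\mathbf e_b\rangle=\nu_a\delta_{ab}$. In it define
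$$\mathbf r_i=q_i^{-1/2}\mathbf e_i-q_{i+1}^{1/2}\mathbf e_{i+1},\qquad\mathbf f^a=y_{a-1}q_a^{1/2}\mathbf e_a,\qquad\mathbf f_a=y_{a-1}^{-1}q_a^{-1/2}\mathbf e_a,$$
$$\varpi_a=\sum_{b\le a}\nu_b\mathbf f_b,\qquad\varpi=\varpi_n,\qquad\mathbf g_a=q_a\mathbf f_a+\tau\varpi_{a-1},\qquad\mathbf g_a'=\mathbf g_a-\tau\varpi .$$
A tensor is read as an element of $\mathfrak h$ by sending $\mathbf e_a\otimes\mathbf e_b$ to $\mathbf b_{ab}$ if $a<b$, and to $0$ otherwise. Put $\Theta_i=\varpi\otimes\mathbf r_i-\mathbf r_i\otimes\varpi+\mathbf a_i$. For $1\le a\le i<b\le n$ define the *terms*
$$\begin{aligned}
E_{i,a}(z)&=V[\mathbf g_a\otimes\mathbf r_i,\ \mathbf f^a\otimes\mathbf r_i](z)\;\eta_{a,i}(z/y_{a-1})\,\chi_{a,i+1}(z/y_{a-1}),\\
L_{i,a}(z)&=\nu_i\,V[-\mathbf f^a\otimes\mathbf r_i,\ \tau\Theta_i-\mathbf g_a\otimes\mathbf r_i](z)\;\chi_{a,i}(y_az)\,\eta_{a,i+1}(y_az),\\
R_{i,b}(z)&=\rho_{i,b}\,V[\mathbf r_i\otimes\mathbf g'_b+\tau\mathbf a_i,\ \mathbf r_i\otimes\mathbf f^b](z)\;\eta_{i,b}(z/y_{b-1})\,\chi_{i+1,b}(z/y_{b-1}).
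\end{aligned}$$
Here $\rho_{i,b}=-\nu_i$ for even $i$, and $\rho_{i,b}=-\nu_b$ for odd $i$.

**Theorem 3.3.** *The following operators define an action of $U_q(\widehat{sl}(M|N))$ on $\mathbf Q(q)\otimes F_{\mathbf Z}$:*
$$C=q^k,\qquad\psi_i^+=V[0,\tau\Theta_i],\qquad\psi_i^-=V[\tau\Theta_i,0],$$
$$X_i^+(z)=q^{A_{ii}/4}\sum_{a\le i}E_{i,a}(z),\qquad X_i^-(z)=q^{-A_{ii}/4}\Big(\sum_{a\le i}L_{i,a}(z)+\sum_{b>i}R_{i,b}(z/\kappa)\Big).$$

The proof is given in §3.4.

### 3.3 Wakimoto Realization

The modes $\eta_m,\xi_m$ at an even site have integer matrices and satisfy $\eta_m\xi_{m'}+\xi_{m'}\eta_m=\delta_{m+m',0}$. Hence $\eta_0$ anticommutes with $\eta(z)$ and $\chi(z)$. Also $\eta_0\xi_0$ is an integral projector onto $\ker\eta_0$.

**Definition 3.4.** The *Wakimoto lattice* $W_{\mathbf Z}\subset F_{\mathbf Z}$ is the common kernel of the operators $\eta_0$ at all even sites.

It is a direct summand of $F_{\mathbf Z}$, and $\mathbf Q(q)\otimes W_{\mathbf Z}$ is a submodule.

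We grade $F_{\mathbf Z}$ by the affine root lattice. The mode $p_{-m}$ has degree $m$. The charge $\mathsf n$ has degree $\mathsf n(\mathsf n+1)/2$, $-\mathsf n(\mathsf n+1)/2$ or $\mathsf n(\mathsf n-1)/2$, for $\mathbf c$, an even $\mathbf b$ or an odd $\mathbf b$ respectively. A vector of degree $D$ gets the weight $-D\delta-\sum\mathsf n_{\mathbf b_{ab}}\alpha_{ab}$, where $\alpha_{ab}=\alpha_a+\dots+\alpha_{b-1}$. By (3.5), $X^\pm_{i,m}$ has weight $\pm\alpha_i+m\delta$, and $K_i=q^{\lambda_i}$ on the vacuum.

**Proposition 3.5.** *With products over the positive real roots,*
$$\operatorname{ch}W_{\mathbf Z}=\mathcal P\cdot\prod_{m\ge1}(1-e^{-m\delta})^{1-n},\qquad\mathcal P=\frac{\prod_{\alpha\ \mathrm{odd}}(1+e^{-\alpha})}{\prod_{\alpha\ \mathrm{even}}(1-e^{-\alpha})}.$$
*This is the character of the Verma module.*

*Proof.* Write $s=e^{-\delta}$ and $y=e^{-\alpha_{ab}}$. An odd site contributes $(-y;s)_\infty(-s/y;s)_\infty$, by the triple product identity. At an even site the complex defined by $\eta_0$ is exact. So the site contributes
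$$(s;s)_\infty^{-2}\sum_{\mathsf n\in\mathbf Z}y^{\mathsf n}\sum_{j\ge0}(-1)^js^{\mathsf nj+j(j+1)/2}=\frac1{(y;s)_\infty(s/y;s)_\infty},$$
by the classical partial fraction expansion of the right side. The $\mathbf a_i$ give the last factor. ∎

The following is the main result.

**Theorem 3.6.** *In Theorem 3.3 replace $q^k$ and $q^{\lambda_i}$ by the elements $C$ and $K_i$ of the coefficient ring $\mathcal O$. The resulting formulas define an action of $U_{\mathcal A}$ on the free $\mathcal O$-module $\mathcal O\otimes_{\mathbf Z}W_{\mathbf Z}$.*

*Consequently, for every commutative ring $\Bbbk$ and every ring homomorphism $\Lambda:\mathcal O\to\Bbbk$, the space $W(\Lambda)=\Bbbk\otimes W_{\mathbf Z}$ is a $U_{\mathcal A}$-module. Its graded pieces are free, with the ranks of the Verma module. Its vacuum is a highest weight vector of weight $\Lambda$.*

### 3.4 Proof of Theorem 3.3

**Step 1. Rationality.** In each term the exponent of $q$ in the zero mode factor lies in $\theta/2+\mathbf Z$, where $\theta=\frac12\sum(\dot u_{\mathbf s}+\dot d_{\mathbf s})$, summed over the ghosts. The coordinates of $\mathbf r_i$ have a sum that vanishes at $q=1$, with derivative $-A_{ii}/2$. The coordinates of $\mathbf g_a+\mathbf f^a$ and of $\mathbf g'_a+\mathbf f^a$ have sum $2$ at $q=1$. The part $\tau\Theta_i$ adds $-A_{ii}$ to $\theta$, while the $\mathbf c$'s and the discarded diagonal entries add $0$. So $\theta\equiv A_{ii}/2\pmod 2$, and $X_i^\pm$ is defined over $\mathbf Q(q)$.

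**Step 2. Inner products.** The definitions give
$$\begin{gathered}
\langle\mathbf r_i,\mathbf r_j\rangle=[A_{ij}],\quad\langle\varpi,\mathbf r_i\rangle=0,\quad\langle\varpi,\mathbf f^a\rangle=\langle\varpi,\mathbf g_a\rangle=1,\quad\tau\langle\varpi,\varpi\rangle=1-q^{-2h^\vee},\\
\langle\mathbf f^a,\mathbf g_b\rangle=\tau,\ \nu_aq_a,\ 0\quad\text{for }a<b,\ a=b,\ a>b,\\
\langle\mathbf f^a,\mathbf f^b\rangle=\delta_{ab}\nu_ay_{a-1}y_a,\qquad\langle\mathbf g_a,\mathbf g_b\rangle=\tau+\delta_{ab}\nu_a/(y_{a-1}y_a),\\
\omega_j(a):=\langle\mathbf r_j,\mathbf f^a\rangle=\overline{\langle\mathbf r_j,\mathbf g_a\rangle}=\nu_jy_{j-1}\delta_{a,j}-\nu_{j+1}y_{j+1}\delta_{a,j+1},
\end{gathered}\tag{3.7}$$
$$\mathbf f^j-\mathbf f^{j+1}=y_j\mathbf r_j,\qquad\mathbf g_j-\mathbf g_{j+1}=y_j^{-1}\mathbf r_j,\qquad\mathbf g_a-y_b^{-2}\mathbf f^a=\tau\varpi_b\quad(b=a-1,\,a).\tag{3.8}$$
Write $A=A_{ij}$. The tensor part of $\Theta_i$ is antisymmetric, and the other tensors in the terms are supported on $a\le b$. So their pairings with $\Theta_i$ may be computed before any entries are discarded. This gives $\tau\langle\Theta_i,\Theta_j\rangle=(1-\kappa)[A]$. It also gives
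$$\big(\langle\Theta_i,u\rangle,\langle\Theta_i,d\rangle\big)=([A],[A])\ \text{ for }E_{j,a},\qquad(-[A],-\kappa[A])\ \text{ for }L_{j,a}(z)\text{ and }R_{j,b}(z/\kappa).$$
With (3.6) this proves (3.1).

**Step 3. Contractions.** The products $\eta\eta$ and $\chi\chi$ are regular and antisymmetric, hence divisible by $\{x\}$. Moreover
$$\chi(z)\eta(w)=\frac{\mathcal M}{\{qx\}\{x/q\}},\qquad\eta(w)\chi(z)=\frac{-\mathcal M}{\{qx\}\{x/q\}},$$
where $\mathcal M$ is regular and equals $1$ at $x=q^{\pm1}$.

For terms $T(z),T'(w)$ let $\Pi(T,T')$ be $\langle d(T),u(T')\rangle$ plus one summand for each even site at which both carry a field $\eta$ or $\chi$. If the arguments of these fields are $yz$ and $y'w$, the summand is $-y'/y$ for like fields and $[2]y'/y$ for unlike fields. Then
$$T(z)T'(w)=\Omega(\Pi(T,T'))\,\mathcal N,\qquad(-1)^{|T||T'|}T'(w)T(z)=\Omega\big(\overline{\Pi(T',T)}\big)\,\mathcal N,\tag{3.9}$$
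with the same regular operator $\mathcal N$. The first product is expanded in $x$ and the second in $x^{-1}$. A simple pole $1/\{yx\}$ contributes $\delta(yx)$ to the difference of the two expansions.

Each term has the form $\gamma\beta$, where $\gamma$ is its factor of charge $+1$ and $\beta$ its factor of charge $-1$. At a site $(a,b)$, a contraction with $\beta$ on the left has sign $+1$, and one with $\gamma$ on the left has sign $-\nu_a\nu_b$. So residues have the same signs as supercommutators of the vector fields $\gamma\,\partial/\partial\gamma'$.

Define $\Sigma_{ij}(a)=0$ for $|i-j|>1$ and $\Sigma_{ij}(a)=q^A$ for $|i-j|=1$. Put $\Sigma_{ii}(a)=-1$ for odd $i$. For even $i$ put $\Sigma_{ii}(a)=q^A-1$ if $\nu_a=\nu_i$, and $\Sigma_{ii}(a)=-1-q^{-A}$ otherwise. Call a value of $\Pi$ *regular* if it is $0$ or minus a power of $q$.

**Lemma 3.7.**

(a) *$\Pi(E_{i,a},E_{j,b})=\tau[A],\ \Sigma_{ij}(a),\ 0$ for $a<b$, $a=b$, $a>b$. The value $\Pi(L_{i,a},L_{j,b})$ is the bar of this. Also $\Pi(R_{i,a},R_{j,b})=0,\ \overline{\Sigma_{ij}(a)},\ -\tau[A]$ in the same three cases.*

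(b) *$\Pi(E_{i,a},L_{j,b})=\overline{\Pi(L_{j,b},E_{i,a})}$. It is $y_{a-1}^2+y_a^2$ if $a=b<i=j$, it is $y_{i-1}^2$ if $a=b=i=j$, and it is regular otherwise.*

(c) *$\Pi(E_{i,a},R_{j,b})=\overline{\Pi(R_{j,b},E_{i,a})}$. It is $y_j/y_i$ for $(a,b)=(j,i+1)$ with $j\le i$, and for $(a,b)=(j+1,i)$ with $j+1<i$. It is $q_i^{-1}-q_i$ for $a=b=i=j+1$, and it is regular otherwise.*

(d) *$\Pi(L_{i,a},R_{j,b})=B-\kappa\tau[A]$, where $B=\overline{\Pi(R_{j,b},L_{i,a})}$. We have $B=1/(y_iy_j)$ for $j<i$ and $(a,b)=(j,i)$ or $(j+1,i+1)$. Otherwise $B$ is regular, and $B=0$ if $i=j$ is even.*

*Proof.* Let the first term named have indices $(i,a)$ and the second $(j,b)$. Before the diagonal entries are discarded, (3.7) gives the following pairings.

| pair | $\langle d(T),u(T')\rangle$ | $\langle d(T'),u(T)\rangle$ |
|---|---|---|
| $E,E$ | $[A]\langle\mathbf f^a,\mathbf g_b\rangle$ | $a\leftrightarrow b$ |
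| $L,L$ | $[A](\langle\mathbf f^b,\mathbf g_a\rangle-\tau)$ | $a\leftrightarrow b$ |
| $R,R$ | $[A](\langle\mathbf f^a,\mathbf g_b\rangle-\tau)$ | $a\leftrightarrow b$ |
| $E,L$ | $-[A]\langle\mathbf f^a,\mathbf f^b\rangle$ | $[A](\tau-\langle\mathbf g_a,\mathbf g_b\rangle)$ |
| $E,R$ | $\omega_j(a)\overline{\omega_i(b)}$ | $\overline{\omega_j(a)}\omega_i(b)$ |
| $L,R$ | $-\kappa\tau[A]-\overline{\omega_j(a)\omega_i(b)}$ | $-\omega_j(a)\omega_i(b)$ |

Only three terms have an entry at $(i,i)$. The entries $(u,d)$ are $(y_{i-1}^{-1},y_{i-1})$ for $E_{i,i}$, $(-y_{i-1},-y_{i-1}^{-1})$ for $L_{i,i}$, and $(-y_i^{-1},-y_i)$ for $R_{i-1,i}$. Subtract their pairings and add the $\eta$-$\chi$ summands. Then use $q_a=q_b$ at an even site and $q_aq_b=1$ at an odd site.

For example, take $(a,b)=(j,i+1)$ in (c). An odd site gives $y_{j-1}/y_{i+1}$. An even site gives $-y_{j-1}/y_{i+1}+[2]y_{j-1}/y_i$. Both equal $y_j/y_i$. The other entries follow from the same substitution. ∎

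**Step 4. Relations (3.2).** By (3.9) and (a), they hold term by term for the pairs $EE$, $LL$ and $RR$. By (d) they hold for the pair $LR$, apart from the poles of $\Omega(B)$.

For $j<i$ the pairs $(L_{i,j},R_{j,i})$ and $(L_{i,j+1},R_{j,i+1})$ both have such a pole, at $x=y_iy_j$. At this point their normal ordered products (3.6) agree, by the first two identities of (3.8). The surviving fields are $\eta_{j,i+1}(y_jz)$ and $\chi_{j+1,i}(y_{j+1}z)$ in both cases. The coefficients are $\nu_i\rho_{j,i}$ and $-(-1)^{|i||j|}\nu_i\rho_{j,i+1}$. Since $\rho_{j,i+1}=(-1)^{|i||j|}\rho_{j,i}$, the residues cancel.

**Step 5. Relation (3.3).** Put $\Psi_a=V[\tau\varpi_a\otimes\mathbf r_i,\ y_a^2\tau(\Theta_i-\varpi_a\otimes\mathbf r_i)](z)$. By (b), the last identity of (3.8), and $\{q_a^2\}=-\nu_a\tau$, we have
$$[E_{i,a}(z),L_{i,a}(w)]=\tau^{-1}\big(\delta(y_{a-1}^2x)\Psi_{a-1}-\delta(y_a^2x)\Psi_a\big).$$
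For $a=i$ the second summand is absent. The sum over $a$ telescopes to $\tau^{-1}\delta(x)\psi_i^+(z)$.

For $j<i$ the pairs $(E_{i,j},R_{j,i+1})$ and $(E_{i,j+1},R_{j,i})$ have a pole at $x=y_i/y_j$. By (3.8) their residues are multiples of one operator, whose surviving fields are $\eta_{j,i}(z/y_{j-1})$ and $\chi_{j+1,i+1}(z/y_j)$. The coefficients are $\rho_{j,i+1}$ and $-(-1)^{|i||j|}\rho_{j,i}$, so the residues cancel. If $i=j+1$, the minus sign in the second coefficient comes from $\{q_i^2\}\chi_{ii}=-1$.

For $i=j$ only the pair $(E_{i,i},R_{i,i+1})$ has a pole, at $x=1$. Comparing coordinates in $\mathfrak h$ gives
$$\mathbf g_i\otimes\mathbf r_i+\mathbf r_i\otimes\mathbf g'_{i+1}+\tau\mathbf a_i=\tau\Theta_i,\qquad\mathbf f^i\otimes\mathbf r_i+\mathbf r_i\otimes\mathbf f^{i+1}=0.\tag{3.10}$$
Hence $[E_{i,i}(z),R_{i,i+1}(w)]=-\tau^{-1}\delta(x)\psi_i^-(z)$. This proves (3.3).

**Step 6. Relations (3.4).** We use the link between Serre relations and wheel conditions [FO, E]. All matrix elements are Laurent polynomials in $\kappa$, so we may exclude finitely many values of $k$.

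By (3.2), a matrix element of a product in (3.4) is the expansion of
$$\pm(z_1-z_2)\,G\Big/\prod(z-q^{\pm A}z').$$
The product runs over the pairs of currents with $A\ne0$, where $z$ stands to the left of $z'$. The Laurent polynomial $G$ is symmetric in $z_1,z_2$ and does not depend on the order of the currents.

We claim that $G$ vanishes on the wheel $z_1=qw$, $z_2=w/q$, with $w'=w$ in the quartic case. Call the rows $a$ of $E$ and $L$, and the columns $b$ of $R$, *lines*. Order them as follows: the rows in increasing order, then the columns in decreasing order.

By Lemma 3.7, $T(z)T'(w)$ has the pole $z=q^{\pm A}w$ only if the line of $T$ is not later than that of $T'$. The poles of $\Omega(B)$ miss the wheel for almost all $k$. On the wheel the possible poles form a directed cycle through all the variables. So a choice of terms can contribute to $G$ there only if all the terms lie on one line.

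In that case some even site carries $\eta\eta\chi$ or $\chi\chi\eta$, with arguments proportional to $z_1,z_2,w$ (or $w'$). In the cubic case this is because only $\Sigma_{ii}=q^A-1$ has a pole. In the quartic case it is because the two sites of an odd node have opposite parities. A nonzero contribution needs both poles $z_1=qw$ and $z_2=w/q$. In $\eta\eta\chi$ each summand of $\chi$ has only one of them. In $\chi\chi\eta$ only $\xi(z_1/q)\xi(qz_2)$ has both, and it vanishes on the wheel. This proves the claim.

The symmetric Laurent polynomials vanishing on the wheel form the ideal generated by $(z_1-q^{\pm1}w)(z_2-q^{\pm1}w)$ and, in the quartic case, the same expressions in $w'$. So we may assume that $G$ is a multiple of one generator, say one involving $w$.

This cancels all poles with $w$ on the right, or all poles with $w$ on the left. The remaining geometric series converge on a common domain. Take the other variables of modulus $1$, take $|w|$ large or small, and choose $|q|<1$ or $|q|>1$ as required. It therefore suffices to check (3.4) for rational functions.

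Let $t=q^{\pm1}$ be the parameter in (3.2) for $X_i(z_a)$ and the current in $w$. Put $G_a=(tz_a-w)/(z_a-tw)$. The cubic relation follows from
$$G_1G_2-[2]G_1+1=\frac{(t^3-t)\,w\,(z_1-t^{-2}z_2)}{(z_1-tw)(z_2-tw)},$$
because $(z_1-t^{-2}z_2)X_i(z_1)X_i(z_2)$ is antisymmetric.

For the quartic relation put $G'_a=(t^{-1}z_a-w')/(z_a-t^{-1}w')$. For $s=t^{\pm1}$, the coefficient $(G_2-s)(s-G_2')(G_1G_1'-1)$ is a function of $w,w'$ times
$$\prod_{a=1,2}\frac{z_a}{(z_a-tw)(z_a-t^{-1}w')}.$$
This is symmetric, while $X_i(z_1)X_i(z_2)$ is antisymmetric. ∎

## 4 Divided Powers

This section proves Theorem 3.6.

### 4.1 Shuffle Algebra

Let $\mathcal R$ be a polynomial ring over $\mathbf Z[q^{\pm1/2}]$, taken modulo all monomials above some degree. Put
$$\zeta(z,w)=\frac{qz-q^{-1}w}{z-w}.$$
Let $\mathcal S_r$ be the symmetric Laurent polynomials in $z_1,\dots,z_r$ over $\mathcal R\otimes\mathbf Q(q^{1/2})$. The space $\mathcal S=\prod_r\mathcal S_r$ is an associative algebra under
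$$f*g=\sum_{I}f(z_I)\,g(z_{I^c})\prod_{a\in I,\ b\notin I}\zeta(z_a,z_b).$$
Let $J_r$ be the $\mathcal R$-span of the products $z^{m_1}*\dots*z^{m_r}$, and let $J=\prod_rJ_r$. Then $J$ is a subalgebra. Its elements with constant term $1$ are invertible in $J$. The space $J_r$ consists of the sums $\sum_{\sigma\in S_r}\sigma\big(f\prod_{a<b}\zeta(z_a,z_b)\big)$ with $f\in\mathcal R[z_1^{\pm1},\dots,z_r^{\pm1}]$.

**Lemma 4.1.** *The space $J_r$ is stable under multiplication by symmetric Laurent polynomials over $\mathcal R$. It contains $[r]!$ and $\prod_{a\ne b}(qz_a-q^{-1}z_b)$. For $S\in J_r$, the constant term of $S/\prod_{a<b}\zeta(z_b,z_a)$, expanded in the $z_b/z_a$ with $a<b$, lies in $[r]!\,\mathcal R$.*

*Proof.* The first assertion is clear. Taking $f=1$ gives $[r]!$, by [Mac, III (1.4)]. Taking $f=\prod_az_a^{r-a}\prod_{a<b}(qz_b-q^{-1}z_a)$ gives the second element.

For $|q|<1$ the constant term is an integral over the unit torus. Put $\Delta=\prod_{a\ne b}\zeta(z_a,z_b)^{-1}$, and let $S$ come from $f$. Symmetrizing twice gives
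$$\int S\Delta\prod_{a<b}\zeta(z_a,z_b)=\frac{[r]!}{r!}\int S\Delta=[r]!\int f\prod_{a<b}\zeta(z_b,z_a)^{-1}.$$
The last integral lies in $\mathcal R$. ∎

For $\phi\in\mathcal R[z^{\pm1}]$ write $\phi^{\otimes a}=\phi(z_1)\cdots\phi(z_a)=\phi^{*a}/[a]!$. The $q$-exponential of $\phi/\tau$ and its inverse are
$$\mathcal E(\phi)=\sum_aq^{\binom a2}\tau^{-a}\phi^{\otimes a},\qquad\mathcal E(\phi)^{-1}=\sum_b(-1)^bq^{-\binom b2}\tau^{-b}\phi^{\otimes b}.$$
Call $\Psi$ *admissible* if it is a product of integer powers of $z$ and of factors $1-wz^{\pm1}$ with $w\in\mathcal R$ nilpotent.

**Lemma 4.2.** *Let $j\ge0$, and let $\phi,\phi'$ be units of $\mathcal R[z^{\pm1}]$. Suppose that $\phi/\phi'=q^{j-1}\Psi(qz)/\Psi(q^{-1}z)$ with $\Psi$ admissible. Then for every $Y\in J_r$,*
$$\tau^{-j}\sum_{a+b=j}(-1)^b\,\phi^{\otimes a}*Y*\phi'^{\otimes b}\in J_{r+j}.\tag{4.1}$$

*Proof.* For $a+b=j$ we have $\binom a2-\binom b2=\binom j2-b(j-1)$. So (4.1) is, up to a power of $q$, a component of $\mathcal E(\phi)*Y*\mathcal E(q^{j-1}\phi')^{-1}$. It therefore suffices to prove the following two statements.

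(i) Conjugation by $\mathcal E(\phi)$ maps $J$ into $J$, for every unit $\phi$.

(ii) $\mathcal E(\varrho\phi)*\mathcal E(\phi)^{-1}\in J$ for every unit $\phi$ and $\varrho=\Psi(qz)/\Psi(q^{-1}z)$.

For a unit $\phi$, multiplication by $\phi^{\otimes r}$ on each $\mathcal S_r$ is an automorphism of $\mathcal S$. It preserves $J$ and sends $\mathcal E(f)$ to $\mathcal E(\phi f)$. So we may take $\phi=1$ in both statements. We also use the difference equation of the $q$-exponential,
$$\mathcal E(q^{-2}f)=(1-q^{-1}f)*\mathcal E(f).\tag{4.2}$$

*Proof of (i).* Let $e\in J_1$ be the constant function $1$. For $g\in J_1$ put
$$F_r=\sum_{c=1}^rg(z_c)\prod_{b\ne c}\frac{z_b}{z_b-z_c}.$$
This is a divided difference, hence a symmetric Laurent polynomial over $\mathcal R$. In $r+1$ variables we have
$$\sum_a\prod_{b\ne a}\zeta(z_a,z_b)=[r+1],\qquad\sum_az_a^{-1}\prod_{b\ne a}\zeta(z_a,z_b)=q^{-r}\sum_az_a^{-1}.$$
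Indeed, both left sides are symmetric Laurent polynomials, determined by their behaviour at $0$ and $\infty$. The same identities hold for $\zeta(z_b,z_a)$, with $q^{r}$ in place of $q^{-r}$.

In $e*F_r-q^{-2r}F_r*e$, the $c$-th summand of $F_{r+1}$ has the coefficient
$$\sum_a\Big(1-\frac{z_c}{z_a}\Big)\Big(\prod_{b\ne a}\zeta(z_a,z_b)-q^{-2r}\prod_{b\ne a}\zeta(z_b,z_a)\Big)=(1-q^{-2r})[r+1].$$
Thus $e*F_r-q^{-2r}F_r*e=q^{-r}\tau[r][r+1]F_{r+1}$. Iterating and applying the $q$-binomial theorem, we obtain
$$\mathcal E(1)*g*\mathcal E(q^{-2})^{-1}=\sum_{r\ge0}q^{-r}[r+1]!\,F_{r+1}.$$
This lies in $J$ by Lemma 4.1. By (4.2), so does $\mathcal E(1)*g*\mathcal E(1)^{-1}$. Since $J_1$ generates $J$, this proves (i).

*Proof of (ii).* The units $\varrho$ satisfying (ii) form a group, because
$$\mathcal E(\varrho\varrho')*\mathcal E(1)^{-1}=\big(\mathcal E(\varrho\varrho')*\mathcal E(\varrho')^{-1}\big)*\big(\mathcal E(\varrho')*\mathcal E(1)^{-1}\big).$$
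So it is enough to treat $\Psi=z$ and $\Psi=1-wz^{\pm1}$. The case $\Psi=z$ is (4.2).

Direct computation gives $e*z=q^{-2}\,z*e$ and $z^{-1}*e=q^{-2}\,e*z^{-1}$. The addition formula for $q$-exponentials then yields
$$\mathcal E(1-wz)=\mathcal E(-wz)*\mathcal E(1),\qquad\mathcal E(1-w/z)=\mathcal E(1)*\mathcal E(-w/z).$$
For $\Psi=1-wz$ we get $\mathcal E(\Psi(qz))*\mathcal E(\Psi(z/q))^{-1}=\mathcal E(-qwz)*\mathcal E(-wz/q)^{-1}$, which lies in $J$ by (4.2). For $\Psi=1-w/z$ we get an element of the same kind conjugated by $\mathcal E(1)$, which lies in $J$ by (i). ∎

Both lemmas remain true with $q$ replaced by $q^{-1}$, and this does not change the hypothesis of Lemma 4.2.

### 4.2 Proof of Theorem 3.6

Call an operator *basic* if it has the form $f\,g\,e^{l}$. Here $f$ is a product of monomial symmetric functions in the creation modes $p^{\mathbf s}_{-m}$, the factor $g$ is such a product in the annihilation modes $p^{\mathbf s}_m$, and $e^l$ is a charge shift preserving $F_{\mathbf Z}$.

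Basic operators preserve $\mathcal A\otimes F_{\mathbf Z}$. Indeed, $\exp(\sum_{m>0}p_m^{\mathbf s}z^m/m)$ is a ring homomorphism. It multiplies the generating series of the complete symmetric functions of $\mathbf s'$ by $\prod_j(1-q^jzw)^{-P_j}$, where $P=\langle\mathbf s,\mathbf s'\rangle$. Its coefficients generate all the factors $g$.

**Proposition 4.3.** *Let $k$ and the $\lambda_i$ be integers. On each charge sector, $(X^\pm_{i,m})^r/[r]!$ is a locally finite combination of basic operators with coefficients in $\mathcal A$.*

*Proof.* By Step 1 of §3.4 it suffices to obtain coefficients in $\mathbf Z[q^{\pm1/2}]$.

*Symbols.* Replace $p^{\mathbf s}_{-m}$ and $p^{\mathbf s}_m$ in normal ordered products by power sums in independent alphabets. A given basic operator has bounded degree, so we may use finite alphabets and discard high degrees. This gives a ring $\mathcal R$ as in §4.1. The two exponentials in (3.5) become admissible functions.

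Let $i$ be even and $t=q^{\pm A_{ii}}$. Replacing $q$ by $q^{-1}$ in §4.1 if necessary, we assume $t=q^2$. Split each off-diagonal $\chi$ into its two exponentials. Then $X=X_i^\pm$ is a linear combination of vertex operators $T$. Order them by lines, as in Step 6. By Lemma 3.7 (a) and (d), and with a suitable order inside each $\chi$,
$$\Pi(T,T')=t-t^{-1}\ \text{ if }T\text{ precedes }T',\qquad\Pi(T,T')=0\ \text{ if }T\text{ follows }T'.$$
Also $\Pi(T,T)=t-1$ on a line of even sites, and $\Pi(T,T)=-1-t^{-1}$ on a line of odd sites. Now
$$\Omega(t-1)=\frac1{\zeta(w,z)},\qquad\Omega(t-t^{-1})=\frac{\zeta(z,w)}{\zeta(w,z)},\qquad\Omega(-1-t^{-1})=\frac{\{tx\}\{x/t\}}{\zeta(w,z)}.$$
Write $X(z_1)\cdots X(z_r)=S/\prod_{a<b}\zeta(z_b,z_a)$. By Lemma 4.1 it suffices to show that the symbol of $S$ lies in $J_r$.

Fix the number of factors taken from each line, counting $L_{i,i}$ and $R_{i,i+1}$ together. This fixes the total charge $l^{\rm tot}$. A normal ordered product then has the symbol $\prod_a\phi_{T_a}(z_a)$, where $\phi_T$ is an admissible function times
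$$\prod_{\mathbf s}\big(z^{l_{\mathbf s}}q^{\dot u_{\mathbf s}}\big)^{\epsilon_{\mathbf s}l^{\rm tot}_{\mathbf s}/2}\big(z^{l_{\mathbf s}}q^{(\dot u_{\mathbf s}-\dot d_{\mathbf s})/2}\big)^{p_0^{\mathbf s}}.\tag{4.3}$$
The power of $z$ is an integer. Indeed, if the line of $T$ is used $j$ times, the exponent is a sum of two or four elements of $(j+1)/2+\mathbf Z$.

The corresponding part of $S$ is a shuffle product of blocks, taken in the order of the lines. There are three kinds of blocks.

*(1) A line of odd sites, used $j$ times.* The block is $\prod_{a\ne b}(qz_a-q^{-1}z_b)$ times a symmetric Laurent polynomial over $\mathcal R$. It lies in $J_j$ by Lemma 4.1.

*(2) A line containing an off-diagonal $\chi$, used $j$ times.* Up to sign the block is (4.1) with $Y=1\in J_0$. By (4.3) the symbol of $\xi$ is a constant times $z^{j/2-p_0^{\mathbf c}}\Psi(z)$, with $\Psi$ admissible. So
$$\phi/\phi'=\big(q^{\,j-2p_0^{\mathbf c}}\,\Psi(qz)/\Psi(q^{-1}z)\big)^{\pm1}.$$
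The integer $2p_0^{\mathbf c}$ is odd, and even powers of $q$ can be absorbed into $\Psi$. Hence Lemma 4.2 applies.

*(3) The lines from $L_{i,i}$ to $R_{i,i+1}$.* The columns $n,\dots,i+2$ lie between these two terms. By (1) and (2), their blocks multiply to an element $Y\in J$.

Let $(u,d)$ be the data of $R_{i,i+1}$, including its $\eta$. By (3.10),
$$L_{i,i}(z)+R_{i,i+1}(z/\kappa)=\tau^{-1}\big(V[d,u](z)-V[u/\kappa,\kappa d](z)\big).$$
So the block is (4.1), where $j$ counts the factors taken from these two terms.

Put $u_0=(d-u/\kappa)/\tau\in\mathfrak h$. The two vertex operators differ by $\tau u_0$ in the first argument and by $-\kappa\tau u_0$ in the second. Hence $\phi/\phi'=q^\mu\,\Psi(qz)/\Psi(q^{-1}z)$ with $\Psi$ admissible, and (4.3) gives
$$\mu=\sum_{\mathbf s}u_{0,\mathbf s}(1)\,\big(2p_0^{\mathbf s}+\epsilon_{\mathbf s}l^{\rm tot}_{\mathbf s}\big).$$
With $\sigma=k+\nu_1+\dots+\nu_i$ we have
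$$u_0(1)=-\mathbf a_i+\sum_{b>i+1}\nu_b(\mathbf b_{i,b}-\mathbf b_{i+1,b})+(\sigma+\nu_i)\,\mathbf b_{i,i+1}+\sigma\,\mathbf c_{i,i+1}.$$
The vector $\mathbf a_i$ contributes an even integer to $\mu$. So does each column $b>i+1$, because its two zero modes differ by an integer and its two total charges are opposite. At the site $(i,i+1)$ we have $p_0^{\mathbf b}+p_0^{\mathbf c}=0$, so the contribution is
$$(\sigma+\nu_i)(2p_0^{\mathbf b}-j)+\sigma(2p_0^{\mathbf c}+j)=\nu_i(2p_0^{\mathbf b}-j).$$
Thus $\mu\equiv j-1\pmod2$, and Lemma 4.2 applies.

All blocks lie in $J$, so $S\in J_r$. This settles the even nodes.

For odd $i$ only $r=1$ is needed. The terms containing $\chi$ are covered by (2) with $j=1$. In (3) the last two summands of $u_0(1)$ are replaced by $(\sigma-\nu_i)\mathbf b_{i,i+1}$. This contributes the even number $(\sigma-\nu_i)(2p_0^{\mathbf b}+1)$ to $\mu$, as required for $j=1$. ∎

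We can now finish the proof of Theorem 3.6. The series $\exp\big(\sum_{m>0}h_{i,\pm m}z^m/[m]\big)$ are exponentials as in (3.5), with the vector $\pm\Theta_i\in\mathfrak h$. So their coefficients are $\mathcal A$-combinations of basic operators. The binomials in $C$ and $K_i$ act by $q$-binomial coefficients. Together with Proposition 4.3, this shows that $U_{\mathcal A}$ preserves $\mathcal A\otimes F_{\mathbf Z}$ for all integers $k,\lambda_i$. It then preserves the direct summand $\mathcal A\otimes W_{\mathbf Z}$.

Now let $k$ and $\lambda_i$ vary. Consider a matrix element of a generator, or one of its coefficients in Proposition 4.3. It is the value at $C=q^k$, $K_i=q^{\lambda_i}$ of a fixed element $f\in\mathbf Q(q)[C^{\pm1},K_i^{\pm1}]$. This $f$ is even or odd in each variable, since $X_i^-$ is odd in $K_i$ and the currents depend on $C$ only through $C^2$. The defining relations hold over this ring, because they hold at all integer points.

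It remains to show that $f\in\mathcal O$. After multiplication by a monomial, $f$ is a polynomial in $C^2$ and the $K_i^2$. Expand it in products of the polynomials $K^r\left[{K\atop r}\right]$. Such a polynomial has degree $r$ in $K^2$, vanishes at $K=1,q,\dots,q^{r-1}$, and takes a unit value at $K=q^r$. Since $f$ takes values in $\mathcal A$ at all integer points, triangularity shows that all its coefficients lie in $\mathcal A$. So $f\in\mathcal O$.

The statements about $W(\Lambda)$ follow by base change and Proposition 3.5. The vacuum is a highest weight vector because all other weights are lower. ∎

## 5 Specialization

This section draws consequences of Theorem 3.6.

Suppose first that $\Bbbk=\mathbf C$ and that $q$ is not a root of unity. Then any nonzero values of $C$ and the $K_i$ define a homomorphism $\Lambda$. We recover Wakimoto modules of arbitrary complex level, as in [K2, K3]. Theorem 3.6 also allows $q$ to be a root of unity, including $q=\pm1$, and $\Bbbk$ to have any characteristic.

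Let $\Bbbk$ be a field. The submodule of $W(\Lambda)$ generated by the vacuum has a unique irreducible graded quotient $\mathrm{Irr}(\Lambda)$. We say that $\Lambda$ has level $k\in\mathbf Z$ if it sends $C$ and its binomials to their values at $C=q^k$. Characters are normalized so that the highest weight is $0$.

**Corollary 5.1.**

(a) *Let $\Bbbk$ be any field, and let $\Lambda$ have level $-h^\vee$. Then $W(\Lambda)$ has a quotient with character $\mathcal P$.*

(b) *Let $\Bbbk=\mathbf C$, let $q^2$ have finite order $\ell>1$, and let $\Lambda$ have integer level $k\ne-h^\vee$. Put*
$$Z=\{m\ge1:\ \ell\mid m(k+h^\vee),\ \ \ell\nmid m\}.$$
*Then the modes $p^{\mathbf a_i}_{-m}$ with $m\in Z$ commute with $U_{\mathcal A}$ on $W(\Lambda)$. The module $W(\Lambda)$ has a quotient with character*
$$\mathcal P\prod_{m\notin Z}(1-e^{-m\delta})^{1-n}.$$

*In both cases this character bounds that of $\mathrm{Irr}(\Lambda)$ coefficientwise from above.*

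*Proof.* By §4.2, the generators of $U_{\mathcal A}$ act on each charge sector as $\mathcal O$-combinations of basic operators.

In (a) we have $\Upsilon=0$. So basic operators commute with multiplication by the symmetric functions of the $\mathbf a_i$. Take the quotient by those of positive degree.

In (b) the basic operators are polynomials in the modes, up to a charge shift. The commutator of any mode with $p^{\mathbf a_i}_{-m}$ is a multiple of $\Upsilon(q^m)$. The Laurent polynomial
$$\Upsilon(q^m)=-q^{(k-h^\vee)m}\,\frac{q^{(k+h^\vee)m}-q^{-(k+h^\vee)m}}{q^m-q^{-m}}$$
vanishes at the given $q$ exactly for $m\in Z$. Take the quotient by these modes.

In both cases the vacuum survives in the quotient, so $\mathrm{Irr}(\Lambda)$ is a subquotient of it. ∎

The set $Z$ is infinite whenever $k+h^\vee$ and $\ell$ have a common factor. Thus the decoupling of Heisenberg modes, familiar from the critical level, occurs in part at infinitely many levels when $q$ is a root of unity.
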